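\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{crl}{Corollary}
\newtheorem{re}{Remark}
\newtheorem{ex}{Example}

\def\Z{{\mathbb Z}}

\title{Band-Pass Classes of Virtual Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify virtual knots up to band-passing, which solves a problem
of Kauffman. The complete invariant is a picture: a curve filling a
surface, a parity for which every boundary circle is odd, and one
further bit. It follows that pass equivalence of virtual knots is
decidable.

The invariants known before (the underlying flat knot and a few
numerical ones, see \cite{KaCob,Ch}) do not give a classification.
\end{abstract}

\section{Introduction}

Our classification has a parallel in Manturov's work on virtual crossing
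numbers \cite{Man}. There, a {\em parity} singles out a part of a
diagram which the moves cannot destroy. An {\em irreducibly odd}
diagram therefore survives inside every equivalent one, and a question
about a whole equivalence class turns into a question about one
picture.

We study the band-pass move. For classical knots
Kauffman \cite{OnKnots} proved that there are exactly two pass
classes, told apart by the Arf invariant. He asked for the
corresponding classification of virtual knots \cite{KaCob}. The move
preserves the underlying flat knot, so there are infinitely many
classes. Chrisman \cite{Ch} showed that for long virtual knots the
classes are not unions of concordance classes, and that every
concordance class contains a knot which is pass equivalent neither to
the unknot nor to the trefoil. As far as we know, no complete invariant
has been found.

We use a parity which a band-pass does not change. It will be a
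parity of {\em cycles} on the surface of the diagram. We record it,
forget the over- and undercrossings, and simplify the curve. In the
process some faces become odd, and no Reidemeister move may be made
across an odd face. The simplification stops at an irreducibly odd
picture. We prove that this picture is unique, and that together with
an extension of the Arf invariant it determines the pass class.

Several ingredients are known. The homology classes of the halves of a
curve were used to define parities in \cite{Parity}. The extra bit is a
correction of the Gauss diagram formula of \cite{PV,GPV}. The argument
on a fixed surface relies on Habiro's claspers \cite{Ha} and on the
self-intersection invariant of Wall's type, as used for knots in
\cite{Sch}. The uniqueness statement is modelled on Kuperberg's theorem
\cite{Ku} and its flat version \cite{Kad}.

{\bf Notational remark.} Knots are oriented. Unless said otherwise,
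surfaces are compact, connected and oriented, and homeomorphisms
preserve orientation. A boundary circle is called a {\em hole}.
Homology and cohomology are taken over $\Z_2$. We write $y\cdot z$ for
the intersection number of cycles and $z^{*}$ for the cohomology class
$y\mapsto z\cdot y$.

\section{Virtual Knots and Band-Passes}

We regard a virtual knot as a knot diagram on a surface, up to
homeomorphisms, Reidemeister moves, and the replacement of the surface
by a larger or smaller one containing the diagram \cite{CKS}.

A {\em band} is a pair of neighbouring strands running in opposite
directions. When one band passes over another, their four crossings are
the corners of a small square. The {\em pass move} switches these four
crossings. Virtual knots related by pass moves are {\em pass
equivalent}.

A diagram is {\em pointed} if a base point is chosen on it away from
the crossings. Pointed diagrams are {\em long pass equivalent} if they
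are related by the above operations, no move involving the base point.

\subsection{The parity of cycles}

Let $D$ be a pointed diagram on a surface $S$, with underlying curve
$\gamma$. Starting from the base point, we meet each crossing $x$ at
two moments $x'<x''$. The {\em half} $\ell_x\in H_1(S)$ is the class of
the loop traced between these moments. It is well known that
$\ell_x\cdot\gamma$ is the number of chords linked with $x$ in the
chord diagram, modulo two. This is the parity of $x$ used in
\cite{Man}.

Let $U$ be the set of crossings first met on the lower strand. Put
$$
\psi_D=\sum_{x\in U}\ell_x,\qquad c_D=\psi_D^{*}\in H^1(S).
$$
We call a cycle $z$ {\em odd} if $c_D(z)=1$ and {\em even} otherwise.

Let $v(D)\in\Z_2$ be the number of pairs of crossings $x\notin U$,
$y\in U$ with $x'<y'<x''<y''$. It is invariant under Reidemeister moves
not involving the base point \cite{GPV}, and for a classical diagram it
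is the Arf invariant \cite{PV}. Put
$$
a_D=v(D)+\sum_{\{x,y\}\subset U}\ell_x\cdot\ell_y\ \in\Z_2,
$$
the sum being over unordered pairs of distinct crossings. Choose any
function $q\colon H_1(S)\to\Z_2$ with $q(y+z)=q(y)+q(z)+y\cdot z$; one
exists because the intersection form is alternating. Then
\begin{equation}
a_D+q(\psi_D)=v(D)+\sum_{x\in U}q(\ell_x).\label{quad}
\end{equation}

If $S$ is replaced by a subsurface containing $D$, then $c_D$ is
restricted and $a_D$ stays the same. Tying a small classical knot $J$
in $D$ does not change $c_D$ and adds the Arf invariant of $J$ to
$a_D$.

\subsection{Pictures}

A {\em picture} is a quadruple $(S,\gamma,c,a)$, where $\gamma$ is a
pointed generic oriented closed curve in the interior of a surface $S$,
$c\in H^1(S)$ and $a\in\Z_2$. A hole $b$ is {\em odd} if $c(b)=1$ and
{\em even} otherwise. The picture of a diagram $D$ is
$(S,\gamma,c_D,a_D)$.

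For $z\in H_1(S)$ define
$$
t_z(c,a)=(c+z^{*},\,a+c(z)).
$$
These maps are involutions, and they commute with each other. Pictures
are {\em equivalent} if they are related by homeomorphisms, the
following moves and their inverses.

\begin{enumerate}
\item[P1.] Apply an isotopy, or a flat Reidemeister move not involving
the base point, to $\gamma$. Keep $c$ and $a$.

\item[P2.] Slide the base point forward through the nearest crossing
$x$ and apply $t_{\ell_x}$, where $\ell_x$ is the half before the
slide. Alternatively, keep the base point and apply $t_\gamma$.

\item[P3.] Replace $S$ by a subsurface containing $\gamma$ and restrict
$c$.
\end{enumerate}

Pictures related by P1 and P2 are called {\em homotopic}. None of these
two moves changes the parity of a hole. An even hole can be capped by a
disc, which is an inverse of P3. An odd hole cannot be capped, since
$c$ does not extend over the disc.

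\subsection{Irreducibly odd pictures}

The {\em support} of a closed curve on $S$ is the smallest connected
$\pi_1$-injective subsurface into which the curve can be homotoped. It
is unique up to isotopy. For a null-homotopic curve it is a disc,
except that on the sphere we take the whole sphere. For a non-zero
multiple of an essential simple curve it is an annulus. In the
remaining cases it is a regular neighbourhood of the geodesic
representative together with all complementary discs. A curve {\em
fills} $S$ if its support is $S$.

A curve is in {\em minimal position} if it has the least number of
crossings in its homotopy class. We use two results of Hass and Scott
\cite{HS}. Every closed curve can be brought to minimal position by
isotopy and Reidemeister moves which do not increase the number of
crossings. Any two homotopic curves in minimal position are related by
isotopy and third Reidemeister moves. The support can be read from a
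minimal position by adding the complementary discs to a regular
neighbourhood.

We say that a picture is {\em irreducibly odd} if $\gamma$ fills $S$
and all holes of $S$ are odd. The surface may be closed. A picture
which is not irreducibly odd admits one of two {\em reductions}:
\begin{enumerate}
\item homotope the picture so that the curve lies in its support, and
pass to the support, if it is smaller than $S$;
\item cap an even hole.
\end{enumerate}
Each reduction lowers the pair (genus, number of holes) in the
lexicographic order. So every sequence of reductions stops.

\begin{ex}
A curve on the sphere is homotopic to a circle, and the only remaining
datum is $a$. So there are two irreducibly odd pictures on the sphere,
those of the unknot and of the trefoil.
\end{ex}

\section{The Main Theorem}

The classification reads as follows.

\begin{thm}
Draw a virtual knot on a surface, take its picture, and reduce it until
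it is irreducibly odd. Up to homeomorphism and homotopy, the result
depends only on the pass class of the knot. This gives a bijection
between pass classes of virtual knots and irreducibly odd pictures up
to homeomorphism and homotopy.

Moreover, there is an algorithm which decides whether two virtual knots
are pass equivalent.\label{main}
\end{thm}

We deduce the theorem from four lemmas. By a {\em realisation} of a
picture $(S,\gamma,c,a)$ we mean a pointed diagram $D$ on a closed
surface $\Sigma\supset S$ such that the curve of $D$ is obtained from
$\gamma$ by moves P1 in $\Sigma$, the restriction of $c_D$ to $S$ is
$c$, and $a_D=a$.

\begin{lem}
The class $\psi_D$ and the number $a_D$ do not change under
Reidemeister moves and pass moves not involving the base point. When
the base point slides forward through a crossing $x$, the pair
$(c_D,a_D)$ changes by $t_{\ell_x}$ if $x\in U$, and by
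$t_\gamma t_{\ell_x}$ if $x\notin U$.\label{inv}
\end{lem}

\begin{lem}
Let $D$ and $D'$ be pointed diagrams on a closed surface whose curves
are related by moves P1. If $\psi_D=\psi_{D'}$ and $a_D=a_{D'}$, then
$D$ and $D'$ are long pass equivalent.\label{fixed}
\end{lem}

\begin{lem}
Every picture has a realisation, and all its realisations are long pass
equivalent. Realisations of equivalent pictures are pass
equivalent.\label{real}
\end{lem}

\begin{lem}
Every equivalence class of pictures contains exactly one irreducibly
odd picture, up to homeomorphism and homotopy. The change of $(c,a)$
along a homotopy of the curve depends, up to $t_\gamma$, only on the
class of this homotopy relative to its ends.\label{uniq}
\end{lem}

\begin{proof}[Proof of the Main Theorem]
Before any move on a diagram we may slide the base point out of the
way. So, by Lemma \ref{inv}, the equivalence class of the picture is an
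invariant of the pass class. By Lemma \ref{real}, taking a realisation
gives a map in the opposite direction.

The two maps are mutually inverse. The picture of a realisation of $X$
is taken to $X$ by P1 and P3. Conversely, all holes of the picture of a
diagram $D$ are even, and after capping them $D$ becomes a realisation
of its own picture. Lemma \ref{uniq} now gives the required bijection.

It remains to describe the algorithm. Minimal position is reached by a
finite search, so the reductions can be carried out, keeping track of
$(c,a)$. We then have to compare two irreducibly odd pictures
$(S,\gamma,c,a)$ and $(S',\gamma',c',a')$, with both curves in minimal
position. If one surface is a sphere, the other must be a sphere, and
we compare $a$ with $a'$.

Otherwise $S$ is an annulus or has negative Euler characteristic,
because no curve fills a closed torus. Up to isotopy, only finitely
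many homeomorphisms $f\colon S\to S'$ take $\gamma$ to a curve
homotopic to $\gamma'$. They can be listed: $f(\gamma)$ is obtained
from $\gamma'$ by third Reidemeister moves, and it cuts $S'$ into discs
and collars of holes, so $f$ is determined by an isomorphism of the
resulting diagrams.

For each $f$ choose one homotopy from $f(\gamma)$ to $\gamma'$. Any
other differs from it by a loop of curves based at $\gamma'$. The
classes of such loops form the centraliser of $\gamma'$ in $\pi_1S'$.
This group is infinite cyclic, and its generator, the primitive root of
$\gamma'$, can be computed. By the second part of Lemma \ref{uniq} we
only have to decide whether two given pairs $(c,a)$ lie in one orbit of
the group generated by this loop and $t_{\gamma'}$. The set of pairs is
finite, so this is a finite check.
\end{proof}

The theorem gives the following counterpart of the minimality statement
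for irreducibly odd diagrams in \cite{Man}.

\begin{crl}
Let $\gamma$ be a generic closed curve with $n\ge1$ crossings and let
$S$ be its regular neighbourhood. Suppose that $S$ has an even number
of holes, and choose $c$ so that all of them are odd. Let $K$ realise
$(S,\gamma,c,a)$. Then the pass class of $K$ determines $(S,\gamma)$ up
to homeomorphism, and every diagram in this class has at least $n$
classical crossings.

In particular, different spherical curves with a positive even number
of crossings give different pass classes, all with trivial underlying
flat knot.
\end{crl}

Indeed, the only restriction on the parities of the holes is that their
sum is zero, so $c$ exists. The universal cover of $S$ is a thickened
tree. Different lifts of $\gamma$ share no edge, so they meet at most
once. Hence $\gamma$ is in minimal position and fills $S$, and the
picture is irreducibly odd. No face is a disc, so no third Reidemeister
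move applies, and $\gamma$ is the only minimal position in its homotopy
class. Reductions do not increase the minimal number of crossings of
the curve, which gives the bound. Finally, a spherical curve with $n$
crossings has $n+2$ faces.

We turn to the proofs of the four lemmas.

\begin{proof}[Proof of Lemma \ref{inv}]
The crossing of a first Reidemeister move has zero half. The two
crossings of a second move have equal halves, and either both or
neither belong to $U$. A third move changes neither the halves nor $U$.
So $\psi_D$ and the right hand side of (\ref{quad}) are invariant, and
hence so is $a_D$.

Consider a pass move with bands $\alpha_1,\alpha_2$ and
$\beta_1,\beta_2$. Each of its four crossings enters or leaves $U$. The
sum of their halves is the boundary of the square, so it is zero and
$\psi_D$ does not change. The four halves have the form
$\ell$, $\ell+h$, $\ell+k$, $\ell+h+k$. Here $h$ is represented by the
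part of the curve between $\alpha_1$ and $\alpha_2$, closed up near the
square, and $k$ is the similar cycle for $\beta_1,\beta_2$. Therefore
$\sum_{x\in U}q(\ell_x)$ changes by $h\cdot k$. We must show that the
change $\delta v$ of $v$ is also $h\cdot k$.

For a moment $s$ outside the four strands, put $h(s)=1$ if $s$ lies
between $\alpha_1$ and $\alpha_2$, and $h(s)=0$ otherwise. Define
$k(s)$ likewise. Let $y$ be a crossing outside the square. Modulo two,
the numbers of strands $\alpha_i$ before $y'$, between $y'$ and $y''$,
and after $y''$ are
$$
h(y'),\qquad h(y')+h(y''),\qquad h(y''),
$$
and similarly for the $\beta_j$. It follows that the number of corners
$x$ of the square with $x'<y'<x''<y''$ and the number of those with
$y'<x'<y''<x''$ are both congruent to
$$
m_y=h(y')k(y'')+h(y'')k(y').
$$
So the pairs containing $y$ contribute $m_y$ to $\delta v$, whether or
not $y\in U$. If we push the cycle $k$ to the left of the curve, we see
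that $m_y$ is also the contribution of $y$ to $h\cdot k$.

Thus $\delta v+h\cdot k$ depends only on the configuration near the
square and on the order in which the knot visits the four strands. All
such data occur in classical diagrams, since the ends can be joined in
the plane in any order. For a classical diagram $h\cdot k=0$, and
$\delta v=0$ because a pass move preserves the Arf invariant. Hence
$\delta v=h\cdot k$ always.

Finally, let the base point slide through $x$, and write $\ell=\ell_x$.
The half of $x$ becomes $\ell+\gamma$, the crossing $x$ enters or leaves
$U$, and the other crossings are unaffected.

If $x\in U$, then no pair containing $x$ is counted by $v$, either
before or after the slide. The class $\psi_D$ changes by $\ell$, and
(\ref{quad}) shows that $a_D$ changes by $\ell\cdot\psi_D$. This is
$t_\ell$.

If $x\notin U$, then before the slide $v$ counts the chords linked with
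$x$ which belong to $U$, and after it those which do not. So $v$
changes by $\ell\cdot\gamma$. The class $\psi_D$ changes by
$\ell+\gamma$, and $a_D$ changes by
$(\ell+\gamma)\cdot\psi_D+\ell\cdot\gamma$. This is $t_\gamma t_\ell$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fixed}]
Remove a small disc around the base point and call the remaining
surface $F$. The diagrams define proper arcs $K,K'\subset F\times I$
which are homotopic relative to their ends. Let $\pi$ be the
fundamental group of $F$ at the initial end. For a crossing $x$, let
$g_x\in\pi$ be the loop which follows the curve up to the moment $x'$
and returns along it from the moment $x''$. Put
$$
\mu(K)=\sum_{x\in U}{\rm sign}(x)\,g_x\ \in\ \Z[\pi]/\Z\cdot1 .
$$
This is an isotopy invariant, by the same check as for $\psi_D$.
Switching a crossing $x$ changes it by $-{\rm sign}(x)\,g_x$. Its image
in $H_1(F)$ is $\psi_D$. The proof has three steps.

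{\em Step 1. By pass moves we can arrange $\mu(K)=\mu(K')$.}

The kernel of the map $\Z[\pi]/\Z\cdot1\to H_1(F)$ is generated by the
elements $gh-g-h$ and $g^{-1}-g$. Indeed, the quotient by the first
family is the abelianisation of $\pi$, and there $g^{-1}-g$ becomes
$-2g$. So it suffices to add any of these elements to $\mu$, with
either sign.

Choose points $p_1,p_2,r_1,r_2$ on a short piece of $K$ near its
initial end. By an isotopy, pull them along loops $u_1,u_2,w_1,w_2\in\pi$
and arrange the tips at $p_1,p_2$ into one band and those at $r_1,r_2$
into another. Pass the first band through the second. The crossing of
$p_i$ with $r_j$ has sign $\pm(-1)^{i+j}$, and the common sign can be
reversed by turning one band over. Its loop is $u_iw_j^{-1}$ if $p_i$
precedes $r_j$, and $w_ju_i^{-1}$ otherwise.

For the order $p_1,p_2,r_1,r_2$ take $u_1=w_1=1$, $u_2=g$ and
$w_2=h^{-1}$. Then $\mu$ changes by $\pm(gh-g-h)$. For the order
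$p_1,r_1,r_2,p_2$ take $u_1=u_2=w_1=1$ and $w_2=g^{-1}$. Then $\mu$
changes by $\pm(g^{-1}-g)$.

{\em Step 2. If $\mu(K)=\mu(K')$, then $K$ and $K'$ are related by
$\Delta$-moves.}

A crossing change is a surgery on a simple clasper of degree one, and a
$\Delta$-move is a surgery on a simple $Y$-shaped clasper. As $K$ and
$K'$ are homotopic, $K'$ is obtained from $K$ by surgery on disjoint
claspers of degree one. We use the following facts
\cite[Section 4]{Ha}. The result of such a surgery does not change, up
to $\Delta$-moves, when an edge is passed through $K$ or through an
edge, or when a leaf slides along $K$ past a leaf of another clasper.
Moreover, a clasper cancels against a parallel copy with one more half
twist in its edge.

Hence each clasper matters only through its sign and the element
$g\in\pi$ read along its edge, from the earlier leaf to the later one.
Those with $g=1$ can be made short and undone by an isotopy. The sum of
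the remaining signed elements is $\mu(K')-\mu(K)=0$, so they cancel in
pairs.

{\em Step 3. Up to pass moves, a $\Delta$-move amounts to tying a small
classical knot.}

Isotope the $Y$-shaped clasper so that its vertex lies in a small ball
$B$ which meets $K$ in one unknotted arc. Take any of the three leaves
and let $s$ be the strand passing through it. After an isotopy along
the clasper, the surgery consists in moving $s$ from under a band
$\beta$ to over it. Here $\beta$ is the finger of a clasp between the
strands in the other two leaves \cite{MN,Ha}, and we may suppose that
$s$ crosses $\beta$ inside $B$.

Bring a piece $s'$ of the arc $K\cap B$ alongside $s$, so that it runs
in the opposite direction and lies over $\beta$. After the surgery both
$s$ and $s'$ are over $\beta$, and a pass move puts both under it. The
total effect is to leave $s$ where it was and to move $s'$ through
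$\beta$. This is a surgery on a $Y$-shaped clasper in which the chosen
leaf and its edge have been replaced by ones lying in $B$. Repeat this
for the other two leaves. The clasper then lies in $B$, and the surgery
ties a small knot.

By the three steps, $D'$ is long pass equivalent to $D$ with a small
classical knot $J$ tied in it. Lemma \ref{inv} and the equality
$a_D=a_{D'}$ show that the Arf invariant of $J$ vanishes. By Kauffman's
theorem \cite{OnKnots}, $J$ is undone by pass moves.
\end{proof}

\begin{proof}[Proof of Lemma \ref{real}]
We begin with an observation. Given a pointed diagram on a surface $F$,
we can give $\psi_D\in H_1(F)$ and $a_D$ any prescribed values while
changing the curve only by moves P1. To add a class $z$ to $\psi_D$,
push a finger along a loop representing $z$, slide its tip over the
curve next to its starting place, and switch one of the two crossings
at the tip. To correct $a_D$, tie a small trefoil. All this can be done
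away from any given embedded arc of the curve.

Now let $X=(S,\gamma,c,a)$. If $S$ has holes, glue to it a sphere with
the same number of holes. The result is a closed surface $\Sigma$ for
which $H_1(S)\to H_1(\Sigma)$ is injective. Thus $c$ is the restriction
of $\psi^{*}$ for some $\psi\in H_1(\Sigma)$, and the observation
provides a realisation.

By Lemma \ref{fixed}, the long pass class of any realisation depends
only on its surface $\Sigma\supset S$ and its class $\psi$. The
following two operations on $(\Sigma,\psi)$ preserve it.

\begin{enumerate}
\item[(i)] Apply a homeomorphism which is the identity on $S$.

\item[(ii)] Take a non-separating simple curve $s\subset\Sigma\setminus S$
with $\psi\cdot s=0$. Cut $\Sigma$ along $s$, obtaining a surface $F$,
lift $\psi$ to $H_1(F)$, and cap the two holes.
\end{enumerate}

For (i) this is clear. For (ii), the observation gives a diagram on $F$
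with the lifted class, and this one diagram is a realisation on both
closed surfaces.

Suppose $S$ has holes, and let $P$ be the closure of
$\Sigma\setminus S$. If $P$ contains a torus with one hole, then one of
the curves $(1,0)$, $(0,1)$, $(1,1)$ on this torus is even, and (ii)
lowers the genus of $P$. So we can make all components of $P$ planar.
Joining them by tubes, which is an inverse of (ii), we make $P$ a
sphere with holes.

The surface $\Sigma$ is now determined up to (i). Two possible classes
$\psi$ differ by an element of $H_1(P)$, that is, by a sum of holes of
$S$. Let $b$ be a hole which is non-zero in $H_1(\Sigma)$. If $b$ is
odd, a Dehn twist along a parallel copy of $b$ in $P$ takes $\psi$ to
$\psi+b$. If $b$ is even, operation (ii) along this copy gives the same
result for $\psi$ and for $\psi+b$. Hence all realisations of $X$ are
long pass equivalent.

Pictures related by P1 have the same realisations. A realisation of $X$
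is also a realisation of any picture obtained from $X$ by P3.

For P2, let $x$ be the crossing following the base point. By the
observation, there are realisations of $X$ which coincide with $\gamma$
along the arc from the base point to $x$, and in which $x$ belongs to
$U$ or does not, as we wish. Slide their base points through $x$. By
Lemma \ref{inv} we obtain realisations of the new curve with the pairs
$t_{\ell_x}(c,a)$ and $t_\gamma t_{\ell_x}(c,a)$. Thus a slide
preserves the pass class, and so does $t_\gamma$ applied after a slide.
Every picture is the result of a slide once a curl has been added just
before its base point. This completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{uniq}]
We prove the second assertion first. A generic homotopy of a pointed
curve consists of moves P1 and of passages of the base point through
crossings. In a generic two-parameter family, a passage may be
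cancelled against its inverse or exchanged with a distant move, and
neither affects $(c,a)$. Apart from this, the base point may lie at one
of three singular points.

\begin{enumerate}
\item At a triple point, two crossings are passed in either order. The
result is the same, since the maps $t_z$ commute.

\item At a self-tangency, the base point passes two crossings with
equal halves $\ell$. The effect is $t_\ell^2$, which is the identity.

\item At a cusp, it passes twice through the crossing of a curl. The
halves are $0$ and $\gamma$, and the effect is $t_\gamma$.
\end{enumerate}
This proves the assertion.

Next we check that passing to the support is well defined up to
homeomorphism and homotopy. An ambient isotopy does not change $(c,a)$,
so we may fix the support $N$. Two ways of moving the curve into $N$
differ by a homotopy $h$ in $S$ between two curves filling $N$. Lift
$h$ to the cover $\hat S$ corresponding to $\pi_1N$, so that it starts
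in the compact copy $\hat N$ of $N$.

Suppose that $N$ is not a disc and $S$ is not a closed torus. We claim
that the lift ends in $\hat N$. The complement of $\hat N$ consists of
collars, so a closed curve in it is peripheral in $\hat N$. Our curve
fills $N$, so it can be peripheral only if $N$ is an annulus. In that
case $\pi_1N$ meets its other conjugates trivially, and the other
components of the preimage of $N$ are simply connected. The claim
follows. In the two excluded cases we achieve the same by composing $h$
with an ambient isotopy which takes $N$ to itself.

Since $\hat S$ deformation retracts to $\hat N$, we can now deform $h$
into $N$ relative to its ends. By the second assertion, the two
pictures on $N$ are homotopic.

We now show that all maximal sequences of reductions of a picture lead
to the same result. We use induction on the pair (genus, number of
holes). It suffices to show that the results of any two first
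reductions can be reduced further to a common picture. For two cappings
this is clear. Suppose that one reduction passes to the support $N$ and
the other caps a hole $b$, giving a surface $S_b$. Let $Q$ be the
component of $S\setminus N$ containing $b$.

If $Q$ is not an annulus, it does not become a disc in $S_b$. Then $N$
is still $\pi_1$-injective in $S_b$, and it is the support there. If
$Q$ is an annulus, then $b$ is parallel to an even hole of $N$. Capping
this hole gives a $\pi_1$-injective subsurface $N_b\subset S_b$, and
the pictures on $N_b$ and $S_b$ have the same support. In both cases
there is a common reduction.

So every picture $X$ has a well defined irreducibly odd reduction
$R(X)$, which is unchanged by homeomorphisms, P1 and P2. It remains to
consider P3. The larger surface is obtained from the smaller one by
attaching bands and discs. Attaching a band is injective on $\pi_1$, so
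it does not change the support. Attaching a disc over which $c$ extends
is the capping of an even hole. Neither operation changes $R(X)$. Since
$R(X)=X$ when $X$ is irreducibly odd, the lemma is proved.
\end{proof}

\begin{re}
The theorem shows that the classical trefoil stays pass inequivalent to
the unknot when virtual diagrams are allowed. The bit $a$ does not
survive in every class, however. Let $S$ be an annulus with odd holes
and let $\gamma$ be its core. Then $\gamma^{*}=0$ and $c(\gamma)=1$, so
$t_\gamma$ changes $a$ and nothing else. This picture is realised by
the virtual trefoil, drawn as a curve on a torus clasped with itself
around the torus. Hence the virtual trefoil is pass equivalent to its
connected sum with the classical trefoil.
\end{re}

\begin{re}
Lemmas \ref{inv}--\ref{real} also show that pass classes of long
virtual knots correspond bijectively to pictures modulo homeomorphisms,
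P1 and P3. For long knots $a_D$ is an invariant on its own, and it
extends the Arf invariant. We do not treat links here, nor the relation
between pass classes and concordance.
\end{re}

\end{document}
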